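\documentclass[12pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{a4wide}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\eps}{\varepsilon}
\newcommand{\midm}{\mathit{mid}}
\DeclareMathOperator{\vol}{vol}

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Curved Brunn--Minkowski, two bits at a time]
{The curved Brunn--Minkowski inequality on the hypercube, two bits at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, elementary proof of the curved Brunn--Minkowski inequality
of Ollivier and Villani on $\{0,1\}^N$, in its entropic form. The original
argument goes through concentration of measure in the symmetric group. Here
two random points exchange their bits two at a time, and each exchange is
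handled by an inequality in one real variable. The curvature constant
improves from $\frac1{2N}$ to $\frac1{N+1}$.
\end{abstract}

\maketitle

\section*{Introduction}

Two nonempty compact sets $A$ and $B$ in Euclidean space have many
midpoints: by the Brunn--Minkowski inequality, the set $M$ of these
midpoints has volume at least $\sqrt{\vol A\,\vol B}$. On a complete
Riemannian manifold whose Ricci curvature is at least $K\geq0$, the bound
becomes
\[
\ln\vol M\geq\frac12\ln\vol A+\frac12\ln\vol B+\frac K8\,d(A,B)^2,
\]
as shown by Cordero-Erausquin, McCann and Schmuckenschl\"ager \cite{CMS06}.
Related inequalities for entropy serve to define Ricci curvature bounds on
metric measure spaces \cite{LV09,Stu06}.

Ollivier and Villani \cite{OV12} proved that the hypercube $\{0,1\}^N$
satisfies the same inequality with $K=\frac1{2N}$. Their main theorem is a
stronger version for probability measures, in which entropy replaces
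log-volume and a transportation distance replaces $d(A,B)$. The case $K=0$
takes a few lines. The curvature term takes much more, and rests on
concentration of measure in the symmetric group.

We obtain the curvature term directly. Take two random points, group the
coordinates at which they differ into pairs, and for each pair in turn toss
a coin to decide whether the points exchange these two bits. After at most
$\lceil N/2\rceil$ tosses the two points have the same law. A toss that
brings their laws closer by $\delta$ in transportation distance must raise
their joint entropy by at least $\delta^2/8$, so entropy has been gained.
Finally, a bijection, which preserves this entropy, turns the two points
into midpoints of the original ones.

The proof occupies Sections~\ref{sec:swaps}--\ref{sec:proof}. It takes for
granted only the basic properties of entropy (subadditivity, concavity, and
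maximality at the uniform law), the triangle inequality for the
transportation distance, and the Cauchy--Schwarz inequality.

\section{Statement of results}

\subsection{Midpoints of sets.}

Let $N\geq1$, and let $d$ be the Hamming distance on $X:=\{0,1\}^N$. If
$a,b\in X$ differ at $r$ coordinates, a \emph{midpoint} of $a$ and $b$ is a
point obtained from $a$ by flipping $\lfloor r/2\rfloor$ or
$\lceil r/2\rceil$ of these coordinates. For $A,B\subset X$, we write
$d(A,B)$ for the smallest distance from a point of $A$ to a point of $B$.

\begin{Thm}
\label{thm:sets}
Let $A,B\subset X$ be nonempty, and let $M$ consist of all midpoints of all
pairs in $A\times B$. Then, with $K=\frac1{N+1}$,
\[
\ln\#M\geq\frac12\ln\#A+\frac12\ln\#B+\frac K8\,d(A,B)^2.
\]
\end{Thm}

\subsection{Midpoints of measures.}

The entropy of a probability measure $\mu$ on a finite set is
$S(\mu):=-\sum_x\mu(x)\ln\mu(x)$, with $0\ln0=0$. For probability measures
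$\mu_0,\mu_1$ on $X$, the transportation distance $W_1(\mu_0,\mu_1)$ is the
minimum of $\sum_{a,b}d(a,b)\,\xi(a,b)$ over all couplings $\xi$ of $\mu_0$
and $\mu_1$. Let $\midm(a,b)$ denote the uniform law on the midpoints of $a$
and $b$, and put
\[
\mu_{1/2}:=\sum_{a,b\in X}\mu_0(a)\,\mu_1(b)\,\midm(a,b).
\]

\begin{Thm}
\label{thm:entropy}
For all probability measures $\mu_0,\mu_1$ on $X$ we have, with
$K=\frac1{N+1}$,
\[
S(\mu_{1/2})\geq\frac12\bigl(S(\mu_0)+S(\mu_1)\bigr)
+\frac K8\,W_1(\mu_0,\mu_1)^2.
\]
\end{Thm}

Since $\frac1{N+1}\geq\frac1{2N}$, these statements contain Theorems~1
and~2 of \cite{OV12}. The form involving the relative entropy with respect
to the uniform law $\nu$ follows from $H(\mu|\nu)=N\ln2-S(\mu)$.

\subsection{Limitations and open questions.}

We do not determine the best constant in Theorem~\ref{thm:entropy}. It is at
most $4/N$. Indeed, let $\mu_0$ and $\mu_1$ have independent bits with means
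$\frac12-t$ and $\frac12+t$. Comparing the expected numbers of ones gives
$W_1(\mu_0,\mu_1)\geq2tN$, while $S(\mu_{1/2})\leq N\ln2$ and
$S(\mu_0)=S(\mu_1)=N(\ln2-2t^2+o(t^2))$ as $t\to0$.

As in \cite{OV12}, only halfway points are treated, and the two endpoints
are drawn independently. Our argument applies to any coupling $\xi$ of
$\mu_0$ and $\mu_1$, but then gives $S(\xi)$ in place of
$S(\mu_0)+S(\mu_1)$. It therefore does not yield displacement convexity
along optimal couplings; see \cite{Yan17} for obstructions and partial
results on that problem.

\section{Earlier approaches}

This section records what was known and what we borrow. None of the results
quoted here is used in the proof.

\subsection{Concentration (after Ollivier and Villani).}

In \cite{OV12}, a pair $(a,b)$ is sent to two complementary midpoints
$(m,m')$ by means of a \emph{crossover}, a balanced subset of the
coordinates at which $a$ and $b$ differ. The curvature term comes from an
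upper bound on the entropy of the crossover conditionally on $(m,m')$. To
get this bound, a Laplace transform estimate on the symmetric group
\cite{BHT06} is transferred to the set of crossovers, with an additional
construction when $d(a,b)$ is odd. It is then converted into a
transport-entropy inequality by the theorem of Bobkov and G\"otze
\cite{BG99}, and applied to each conditional law. Yancey \cite{Yan17}
adapted the method to other product spaces, and raised the constant for sets
to $\frac{1+\delta}{2N}$, for some $\delta>0$ and large $N$.

We keep from \cite{OV12} the idea of producing two complementary midpoints
and bounding their joint entropy. The concentration estimates, the duality
theorem and the conditioning on $(m,m')$ are all replaced with
Lemma~\ref{lem:average}.

\subsection{Other midpoints and other interpolations.}

Halikias, Klartag and Slomka \cite{HKS21} showed that, for the inequality
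without curvature, it is enough to take the differing bits alternately from
$a$ and from $b$. Their rule is the map $\sigma$ below. Convexity of entropy
with curvature of order $1/N$ is known along other interpolations on the
hypercube \cite{EM12,GRST14,Sam22}. These are not supported on midpoints at
time $1/2$, so they give different statements.

Two further ingredients of our proof are classical. Choosing one element in
each pair of a random matching is a folklore way to sample a balanced
subset. Bounding a transportation distance step by step, with Pinsker's
inequality at each step and the Cauchy--Schwarz inequality at the end, is
Marton's method for product measures \cite{Mar86}. We run that scheme on the
joint law of the two endpoints, with exchanges of bits in the role of
coordinates.

\section{Exchanges, and the inequality without curvature}
\label{sec:swaps}

Put $n:=\lceil N/2\rceil$, and fix an ordering of the $N$ coordinates. Given
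$(a,b)\in X\times X$, list the coordinates at which $a$ and $b$ differ, in
this order, as $i_1,\ldots,i_r$. For $1\leq k\leq2n$, let $s_k(a,b)$ be the
pair obtained by exchanging the bits $a_{i_k}$ and $b_{i_k}$; if $k>r$, let
$s_k(a,b):=(a,b)$.

An exchange does not alter the list $i_1,\ldots,i_r$. Hence the $s_k$ are
commuting involutions of $X\times X$, and so are
\[
\tau_j:=s_{2j-1}s_{2j}\quad(1\leq j\leq n),
\qquad
\sigma:=s_1s_3\cdots s_{2n-1}.
\]
Each $\tau_j$ changes at most two bits of each point, and
\begin{equation}
\label{eq:flip}
\tau_1\cdots\tau_n(a,b)=(b,a).
\end{equation}

Both components of $\sigma(a,b)$ are midpoints of $a$ and $b$. So $\sigma$
injects $A\times B$ into $M\times M$, which is Theorem~\ref{thm:sets} with
$K=0$. To reach more midpoints, take independent fair coins
$\eps_1,\ldots,\eps_n\in\{0,1\}$ and set
\begin{equation}
\label{eq:mid}
(m,m'):=\sigma\,\tau_n^{\eps_n}\cdots\tau_1^{\eps_1}(a,b).
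\end{equation}

\begin{Prop}
\label{prop:uniform}
Fix $a,b\in X$. If the ordering of the coordinates is chosen uniformly at
random, independently of the coins, then $m$ has law $\midm(a,b)$.
\end{Prop}

\begin{proof}
For each $j$, formula \eqref{eq:mid} applies $s_{2j-1}$ if $\eps_j=0$ and
$s_{2j}$ if $\eps_j=1$. So $m$ is obtained from $a$ by flipping
$\lfloor r/2\rfloor$ or $\lceil r/2\rceil$ of the bits $i_1,\ldots,i_r$,
each number with probability $\frac12$ when they are distinct. Given the
coins, the random ordering makes all subsets of the resulting size equally
likely. Since
$\binom r{\lfloor r/2\rfloor}=\binom r{\lceil r/2\rceil}$, all midpoints
have the same probability.
\end{proof}

\section{Averaging over an involution}

For a probability measure $\rho$ on $X\times X$, let $\Delta(\rho)$ denote
the $W_1$ distance between its two marginals.

\begin{Lem}[Bringing the marginals closer creates entropy]
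\label{lem:average}
Let $\tau$ be an involution of $X\times X$ that changes at most two bits of
each component. Let $\rho$ be a probability measure on $X\times X$, and let
$\rho':=\frac12(\rho+\rho\circ\tau)$. Then
\[
S(\rho')-S(\rho)\geq\frac18\bigl(\Delta(\rho)-\Delta(\rho')\bigr)^2.
\]
\end{Lem}

\begin{proof}
On each two-point orbit $O$ of $\tau$, write the two values of $\rho$ as
$w_O(\frac12\pm t_O)$, with $w_O\geq0$ and $0\leq t_O\leq\frac12$. To pass
from $\rho$ to $\rho'$, we move a mass $w_Ot_O$ from the heavier point of
each such orbit to the lighter one, and leave everything else in place. The
total mass moved is $\theta:=\sum_O w_Ot_O$.

In each component this mass travels a distance at most $2$. So each marginal
moves by at most $2\theta$ in the distance $W_1$, and the triangle
inequality gives
\[
\lvert\Delta(\rho)-\Delta(\rho')\rvert\leq4\theta.
\]

The entropy gained on the orbit $O$ is $w_O\,g(t_O)$, where
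\[
g(t):=(\tfrac12+t)\ln(1+2t)+(\tfrac12-t)\ln(1-2t).
\]
We have $g(0)=g'(0)=0$ and $g''(t)=4/(1-4t^2)\geq4$, whence $g(t)\geq2t^2$
on $[0,\frac12]$ (this is Pinsker's inequality for a coin). By
Cauchy--Schwarz and $\sum_O w_O\leq1$,
\[
S(\rho')-S(\rho)\geq2\sum_O w_Ot_O^2\geq2\theta^2
\geq\frac18\bigl(\Delta(\rho)-\Delta(\rho')\bigr)^2.\qedhere
\]
\end{proof}

\section{The inequality with curvature}
\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:entropy}]
Fix an ordering $\pi$ of the coordinates. Let $(a,b)$ have law
$\rho_0:=\mu_0\otimes\mu_1$ and be independent of the coins. For
$1\leq j\leq n$, let $\rho_j$ be the law of
$\tau_j^{\eps_j}\cdots\tau_1^{\eps_1}(a,b)$, so that
$\rho_j=\frac12(\rho_{j-1}+\rho_{j-1}\circ\tau_j)$.

Replacing every $\eps_j$ with $1-\eps_j$ preserves the law of the coins. By
\eqref{eq:flip} and commutativity, it exchanges the two components of
$\tau_n^{\eps_n}\cdots\tau_1^{\eps_1}(a,b)$, and it also exchanges the
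points $m$ and $m'$ of \eqref{eq:mid}. Therefore $\Delta(\rho_n)=0$, and $m$
and $m'$ have the same law, which we call $\mu^\pi$.

Lemma~\ref{lem:average} and Cauchy--Schwarz now give
\[
S(\rho_n)-S(\rho_0)
\geq\frac18\sum_{j=1}^n\bigl(\Delta(\rho_{j-1})-\Delta(\rho_j)\bigr)^2
\geq\frac{\bigl(\Delta(\rho_0)-\Delta(\rho_n)\bigr)^2}{8n}
=\frac{W_1(\mu_0,\mu_1)^2}{8n}.
\]
Since $\sigma$ is a bijection, the law of $(m,m')$ has entropy $S(\rho_n)$.
By subadditivity,
\[
2S(\mu^\pi)\geq S(\rho_n)\geq
S(\mu_0)+S(\mu_1)+\frac{W_1(\mu_0,\mu_1)^2}{8n}.
\]
By Proposition~\ref{prop:uniform}, $\mu_{1/2}$ is the average of the
$\mu^\pi$ over all orderings $\pi$. Entropy being concave, the same lower
bound holds for $2S(\mu_{1/2})$. As $2n\leq N+1$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sets}]
Apply Theorem~\ref{thm:entropy} to the uniform laws $\mu_0$ on $A$ and
$\mu_1$ on $B$. Their entropies are $\ln\#A$ and $\ln\#B$, and
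$W_1(\mu_0,\mu_1)\geq d(A,B)$. The measure $\mu_{1/2}$ is carried by $M$, so
$S(\mu_{1/2})\leq\ln\#M$.
\end{proof}

\end{document}
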